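\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Renormalisation of circle diffeomorphisms with breaks]{Renormalisation of circle diffeomorphisms with breaks and character varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

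\begin{abstract}
Ghazouani and Khanin showed that renormalisations of $\mathcal{C}^r$ circle diffeomorphisms with $d$ breaks, $r>2$, approach a $2d$-dimensional family of piecewise Moebius maps. This family is modelled on a relative character variety of the $d$-holed torus, and renormalisation acts on it by mapping classes. We give a short and self-contained proof. The approximating Moebius map is written down explicitly, by interpolating the inverse square root of the derivative. It has exactly the prescribed breaks, and the error is exponentially small in the $\mathcal{C}^2$ distance for every irrational rotation number.
\end{abstract}

\maketitle

\section{Introduction}

Renormalisation studies a circle map through its first return maps to smaller and smaller intervals. For smooth diffeomorphisms the rescaled return maps approach rotations \cite{Herman,KS}. When the derivative has jumps, they approach a larger family, which is still finite-dimensional.

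\vspace{2mm}
\paragraph*{\bf Circle diffeomorphisms with breaks}
For one break, Khanin and Vul \cite{KV} proved convergence to a two-dimensional family of pairs of Moebius maps. This family is described by a commutation relation; see also \cite{KK}. Cunha and Smania \cite{CS} obtained a $\mathcal{C}^2$ approximation by Moebius branches for several breaks and bounded combinatorics. More recently, Goncharuk, Gorbovickis and Yampolsky \cite{GGY} used convergence to Moebius maps to prove rigidity for small breaks and bounded geometry, and Teplinsky \cite{Tep} constructed a time-reversing duality for the limiting maps.

\vspace{2mm}
\paragraph*{\bf Character varieties and renormalisation}
Ghazouani and Khanin \cite{GK} found the structure of the limiting family for any number of breaks. The branches of a piecewise Moebius map define a representation in $\PSL$ of the fundamental group of the $d$-holed torus $\Sigma_{1,d}$, and the sizes of the breaks fix the conjugacy classes of the boundary loops. Our purpose is to give a simpler proof of their main theorem. As in \cite{GK}, we assume that $r>2$ and that all sizes of breaks differ from $1$.

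\begin{theorem*}[Ghazouani--Khanin]
Let $d\geq 1$ and $\cc=(c_1,\dots,c_d)$. The space of Moebius circle diffeomorphisms with $d$ breaks of sizes $\cc$ contains a $2d$-dimensional submanifold $\E(\cc)$, invariant under the renormalisation operator $\R$, with the following properties.
\begin{enumerate}
\item If $T$ is a $\mathcal{C}^r$ circle diffeomorphism with breaks of sizes $\cc$ and irrational rotation number, there are $C>0$ and $\lambda<1$ such that $\dist(\R^nT,\E(\cc))\leq C\lambda^n$ for all large $n$.
\item Holonomy maps each connected component of $\E(\cc)$ diffeomorphically onto an open subset of the relative character variety $\chi(\Sigma_{1,d},\PSL,\hh)$, where $h_i$ is the conjugacy class of $x\mapsto c_ix$.
\item Under this identification, $\R$ acts on each connected component of its domain in $\E(\cc)$ as an element of the mapping class group $\mathrm{MCG}(\Sigma_{1,d})$.
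\end{enumerate}
\end{theorem*}

\noindent Here $\dist$ is a $\mathcal{C}^2$ distance, defined in Section \ref{sec:giet}. Together with the work of Guruprasad, Huebschmann, Jeffrey and Weinstein \cite{GHJW}, the theorem gives the following.

\begin{corollary*}
The manifold $\E(\cc)$ carries a symplectic form preserved by $\R$.
\end{corollary*}

\paragraph*{\bf Comparison with earlier proofs}
The proof of (1) in \cite{GK} combines bounds on second derivatives with cross-ratio estimates from \cite{KT}, and then passes from $\mathcal{C}^0$ to $\mathcal{C}^1$ approximation. The proof in \cite{CS} compares two long compositions term by term. Both approximate one branch at a time, so it remains to restore the exact sizes of the breaks.

We work instead with the function $v=(F')^{-1/2}$, where $F=\R^nT$. It is affine on a branch exactly when that branch is Moebius. A short computation shows that $v'$ is almost constant on each branch, and we replace $v$ by its linear interpolant. \emph{This does not change the values of $v$ at the singularities, so the sizes of the breaks are preserved exactly}, however short the branches are. We do not know of an earlier use of this interpolation. For (2) and (3) we induce on two intervals only, which removes the need for Rauzy diagrams.

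Several ideas are taken from \cite{GK}: the family $\E(\cc)$, the holonomy, the recovery of the breaks as fixed points, and the fact that rescaling makes the distinguished loop almost affine. Lemma \ref{lem:size} is a variant of a classical estimate (see \cite{KS}). The links between $(F')^{-1/2}$, the Riccati equation and Moebius maps are also classical. No statement from \cite{GK}, \cite{KT} or \cite{CS} is used in the proof.

\section{Circle diffeomorphisms with breaks}

\begin{definition}
A \emph{$\mathcal{C}^r$ circle diffeomorphism with breaks} is an orientation-preserving homeomorphism $T$ of $\mathbb{R}/\mathbb{Z}$, with points $p_1=0,p_2,\dots,p_d$, such that $T$ is $\mathcal{C}^r$ with positive derivative on each closed arc between consecutive $p_i$. The \emph{size} of the break $p_i$ is $c_i=T'(p_i^+)/T'(p_i^-)$. A \emph{connection} is a relation $T^m(p_i)=p_j$ with $m\geq1$.
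\end{definition}

\noindent We write $\eta=T''/T'$ and $\alpha=\min(r-2,1)$, so that $\eta$ is $\alpha$-H\"older on each of these arcs. We denote by $V$ the total variation of $\log T'$ on the circle, jumps included.

\vspace{2mm}
\paragraph*{\bf Denjoy theory}
Suppose that the rotation number $\theta$ of $T$ is irrational, and let $\|\cdot\|$ be the distance to $\mathbb{Z}$. An integer $q\geq1$ is a \emph{closest return time} if $\|q\theta\|<\|i\theta\|$ for all $0<i<q$.

\begin{theorem}[Denjoy, Denjoy--Koksma; see {\cite[Chapter VI]{Herman}}]\label{thm:denjoy}
The map $T$ is topologically conjugate to the rotation by $\theta$, and its invariant probability measure $\mu$ satisfies $\int\log T'\,d\mu=0$. If $q$ is a closest return time and $\varphi$ has bounded variation and zero $\mu$-mean, then $|\sum_{i<q}\varphi\circ T^i|\leq\mathrm{Var}(\varphi)$. In particular
\[ |\log (T^{q})'|\leq V . \]
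\end{theorem}

\noindent A half-open arc $I$ meets $T^iI$ if and only if $\|i\theta\|<\mu(I)$. Hence the smallest return time to such an arc is a closest return time.

\section{Rauzy induction}\label{sec:giet}

\subsection{Circular generalised interval exchanges}

\begin{definition}
Let $\sigma$ be a permutation of $\{1,\dots,d\}$ and let $k=\sigma^{-1}(1)$. An element $F$ of $\X_\sigma(\cc)$ is given by \emph{singularities} $0=u_0<u_1<\dots<u_{d+1}=1$ and $\mathcal{C}^r$ \emph{branches} $F_j$ on $[u_j,u_{j+1}]$, $0\leq j\leq d$, with positive derivative. Writing $s=u_k$, we require the following.
\begin{itemize}
\item For some $t\in(0,1)$, the branches $F_0,\dots,F_{k-1}$ form a homeomorphism $A:[0,s]\to[t,1]$, and $F_k,\dots,F_d$ form a homeomorphism $B:[s,1]\to[0,t]$.
\item The breaks have sizes $\cc$:
\begin{equation}\label{eq:breaks}
\frac{F'(u_j^+)}{F'(u_j^-)}=c_{\sigma(j)}\quad(1\leq j\leq d,\ j\neq k),\qquad \frac{F'(0^+)\,F'(s^+)}{F'(1^-)\,F'(s^-)}=c_1 .
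\end{equation}
\end{itemize}
We call $\sigma$ the \emph{type} of $F$ and $\sigma(j)$ the \emph{label} of $u_j$.
\end{definition}

\noindent Cutting the circle at $p_1$ turns a map $T$ without connections into such an $F$, with $s=T^{-1}(0)$. As in \cite{GK}, the points $0\sim1$ and $s$, which lie on one orbit, count as a single break. Indeed, gluing the ends of $[0,1]$ by $F_{k-1}\circ F_k^{-1}$ removes the break at $s$ and leaves one of size $c_1$ at $0$.

\vspace{2mm}
\paragraph*{\bf Words}
Let $\Gamma$ be the free group on $\gamma_0,\dots,\gamma_d$. Given $\sigma$, put
\[ \delta_j=\gamma_{j-1}^{-1}\gamma_j\quad(1\leq j\leq d,\ j\neq k),\qquad \delta_k=\gamma_k\gamma_{k-1}^{-1}\gamma_d^{-1}\gamma_0 . \]
Extend each branch slightly beyond its endpoints, and write $w(F)$ for the composition obtained by substituting $F_j$ for $\gamma_j$ in a word $w$. The germ $\delta_j(F)$ fixes $u_j$ if $j\neq k$, and fixes $0$ if $j=k$. Its $2$-jet there does not depend on the extensions, and \eqref{eq:breaks} says that its multiplier is $c_{\sigma(j)}$. We set
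\[ \beta(F)=\frac{\delta_k(F)''(0)}{2c_1(1-c_1)} . \]

\paragraph*{\bf Distance}
Let $F$ and $M$ have the same type. Match each interval $[u_j,u_{j+1}]$ of $F$ affinely with the corresponding interval of $M$. Then $\dist(F,M)$ is the largest distance between
\[ (x,F_j(x),F_j'(x),F_j''(x))\quad\text{and}\quad(y,M_j(y),M_j'(y),M_j''(y)) \]
over all $j$ and all matched points $x,y$.

If $T$ has connections, singularities merge under renormalisation and $\R^nT$ may have fewer than $d+1$ branches. We then regard the missing intervals as reduced to points, placed in the most favourable way, and omit them from the maximum.

\subsection{The elementary step}

Suppose that $s\neq t$ and let $\ell=\max(s,t)$. The first return map to $[0,\ell)$ is given by the pair
\[ (A',B')=\begin{cases}(B\circ A,\ B),\quad s'=s, & \text{if } t>s,\\ (A,\ B\circ A),\quad s'=A^{-1}(s), & \text{if } t<s,\end{cases} \]
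where $A'$ acts on $[0,s')$ and $B'$ on $[s',\ell)$. (Here the primes do not denote derivatives.) Rescaling it linearly to $[0,1)$ gives a map $EF$. This definition involves only $A$ and $B$.

Before rescaling, the new interior singularities are $s'$, with label $1$, and one point with label $\sigma(j)$ for each $j\neq k$. That point is $u_j$ if $u_j<\ell$, and $A^{-1}(u_j)$ if $u_j>\ell$. The step is \emph{regular} if these are $d$ distinct points of $(0,\ell)$, which is an open condition on $F$. For a map $T$ without connections every step is regular, since the point labelled $i$ stays on the orbit of $p_i$, and $\ell$ on that of $p_1$.

\begin{lemma}\label{lem:step}
If the step is regular at $F\in\X_\sigma(\cc)$, then $EF$ belongs to some $\X_{\sigma'}(\cc)$ and $\beta(EF)=\ell\,\beta(F)$. Moreover, there is an automorphism $\phi$ of $\Gamma$, locally constant in $F$, such that:
\begin{enumerate}
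\item[(a)] the $i$-th branch of $EF$ is the rescaling of $\phi(\gamma_i)(F)$;
\item[(b)] if $\delta'_i$ are the words of type $\sigma'$, then $\phi(\delta'_i)$ is conjugate to $\delta_j$ whenever $\sigma'(i)=\sigma(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each new branch is a word of one or two letters in the old branches. These words define an endomorphism $\phi$ satisfying (a). They depend only on the order of finitely many distinct points, so $\phi$ is locally constant.

Let $[u_m,u_{m+1}]$ be the interval containing $t$ if $t>s$, and the one containing $s'$ if $t<s$. The extreme branches of $A'$ and $B'$ are as follows.
\[
\begin{array}{c|cccc}
 & \text{first of }B' & \text{last of }A' & \text{last of }B' & \text{first of }A'\\ \hline
t>s & \gamma_k & \gamma_d\gamma_{k-1} & \gamma_m & \gamma_m\gamma_0\\
t<s & \gamma_k\gamma_m & \gamma_m & \gamma_d\gamma_{k-1} & \gamma_0
\end{array}
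\]
Multiply either row with exponents $1,-1,-1,1$. The letter $\gamma_m$ cancels and we get $\phi(\delta'_{k'})=\delta_k$, where $k'=\sigma'^{-1}(1)$. Thus $\delta'_{k'}(EF)$ is the germ $x\mapsto\delta_k(F)(\ell x)/\ell$. Its multiplier is $c_1$, and $\beta(EF)=\ell\beta(F)$.

Now let $\sigma'(i)=\sigma(j)\neq1$. The words on the two sides of the new singularity are $(w\gamma_{j-1},w\gamma_j)$ or $(\gamma_{j-1}w,\gamma_jw)$, where $w$ has at most one letter. So $\phi(\delta'_i)$ is $\delta_j$ or $w^{-1}\delta_jw$, and the multiplier is unchanged. This proves (b), and also that $EF\in\X_{\sigma'}(\cc)$.

Finally, $\gamma_m$ is one of the new words, and it occurs in the first two-letter word. Each later two-letter word shares a letter with the preceding one. Hence every letter occurring in a new word lies in the image of $\phi$. All letters occur, so $\phi$ is onto. A surjective endomorphism of a free group of finite rank is an automorphism.
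\end{proof}

\subsection{Standard renormalisation}

Following \cite{GK}, the operator $\R$ consists of a maximal run of elementary steps of one kind, followed by one step of the other kind. A run leaves the smaller of the points $s,t$ in place, so $\R F$ is the rescaled first return map to $[0,\min(s,t))$. The \emph{domain} of $\R$ in $\bigcup_\sigma\X_\sigma(\cc)$ is the open set where the run is finite and all these steps are regular.

Let $T$ have irrational rotation number, with or without connections. Before rescaling, the numbers $\mu([0,s))$ and $\mu([0,t))$ add up to the measure of the current interval, and each step subtracts the smaller from the larger. This is Euclid's algorithm applied to $(1-\theta,\theta)$. So $s\neq t$ at every step, all runs are finite, and $\R^nT$ is always defined. It is the rescaled first return map to an interval $I_n=[0,x_n)$, and
\begin{equation}\label{eq:half}
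\mu(I_n)\leq\tfrac12\,\mu(I_{n-1}).
\end{equation}

\section{Fast convergence to the invariant family}

\subsection{The invariant family}

Let $\PP_\sigma(\cc)\subset\X_\sigma(\cc)$ be the set of maps whose branches are Moebius. An increasing map $f$ is Moebius if and only if $(f')^{-1/2}$ is affine.

Choose singularities $u_j$ and a function $v$ which is positive and affine on each $[u_j,u_{j+1}]$. Suppose that \eqref{eq:breaks} holds with $v^{-2}$ in place of $F'$. Then
\begin{equation}\label{eq:param}
P_v(x)=\int_s^xv^{-2}\Big/\int_0^1v^{-2}\pmod 1
\end{equation}
belongs to $\PP_\sigma(\cc)$. Every element arises in this way, with $v$ unique up to a constant factor. In the logarithms of the $2d+2$ endpoint values of $v$, the conditions \eqref{eq:breaks} are $d$ affine equations in disjoint sets of variables. Hence $\PP_\sigma(\cc)$ is a manifold of dimension $d+(2d+2)-d-1=2d+1$.

For $P\in\PP_\sigma(\cc)$ we have
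\[ \delta_k(P)(x)=\frac{c_1x}{1+(c_1-1)\beta(P)x}, \]
so the fixed points of $\delta_k(P)$ are $0$ and $1/\beta(P)$.

\begin{definition}
We set $\E_\sigma(\cc)=\{P\in\PP_\sigma(\cc):\beta(P)=0\}$ and $\E(\cc)=\bigsqcup_\sigma\E_\sigma(\cc)$.
\end{definition}

\noindent By Lemma \ref{lem:step}, $\R$ preserves $\E(\cc)$ on its domain. For $|\tau|<1$, the map
\[ H_\tau(x)=\frac{(1-\tau)x}{1-\tau x} \]
is a diffeomorphism of $[0,1]$, and conjugation by it preserves $\PP_\sigma(\cc)$. If $M\in\E_\sigma(\cc)$, then
\[ \beta(H_\tau MH_\tau^{-1})=1/H_\tau(\infty)=\tau/(\tau-1), \]
which has non-zero derivative at $\tau=0$. So $0$ is a regular value of $\beta$, and $\E(\cc)$ is a submanifold of dimension $2d$. It is non-empty by Proposition \ref{prop:approx} below.

\subsection{Size of the dynamical intervals}

In the rest of this section $T$ has irrational rotation number. Let $\Delta_n$ be the largest length of an arc of measure $\mu(I_n)$.

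\begin{lemma}\label{lem:size}
For $n\geq1$, the return times to $I_n$ are $q$ and $q+q^-$, where $q^-\leq q$ are closest return times. Moreover $\Delta_n\leq(1+e^{-V})^{-n}$.
\end{lemma}

\begin{proof}
An elementary step replaces one of the two return times by their sum. The last two steps leading to $I_n$ are of opposite kinds, so up to order they act by
\[ (a,b)\mapsto(a+b,b)\mapsto(a+b,a+2b). \]
Put $q^-=b$ and $q=a+b$. Each is the smallest return time to an interval, hence a closest return time.

The two halves of the return map to $I_n$ send their common endpoint to $x_n$ and to $0$. So $x_n=g(0)$ with $g=T^{\pm q^-}$, and $g$ is conjugate to the rotation by $\mu(I_n)$. If $J$ is an arc of measure $\mu(I_n)$, then $gJ$ is adjacent to $J$, and $|gJ|\geq e^{-V}|J|$ by Theorem \ref{thm:denjoy}. By \eqref{eq:half}, the arc $J\cup gJ$ has measure at most $\mu(I_{n-1})$. Therefore $(1+e^{-V})\Delta_n\leq\Delta_{n-1}$, and $\Delta_0=1$.
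\end{proof}

\subsection{Almost Moebius branches}

We now fix $n\geq1$ and write
\[ I=I_n,\qquad F=\R^nT,\qquad v=(F')^{-1/2},\qquad \eps=\Delta_n^\alpha . \]
Implied constants depend only on $r$ and on the function $T'$.

\begin{lemma}\label{lem:riccati}
Suppose that $T$ has no connection. Then $v$, $1/v$ and $v'$ are $O(1)$, and the oscillation of $v'$ on each branch is $O(\eps)$.
\end{lemma}

\begin{proof}
Fix a branch, with return time $m\in\{q,q+q^-\}$. Theorem \ref{thm:denjoy} gives $|\log F'|\leq2V$, which bounds $v$ and $1/v$. For $x$ in the domain of the branch, put $y_i(x)=T^i(|I|x)$ and $D_i=y_i'$.

Visits of an orbit to $I$ are at least $q$ apart, and $m\leq2q$. So the arcs $T^iI$, $0\leq i<m$, cover each point at most twice. It follows that $\log(T^i)'$ has variation at most $2V$ on $I$, whence $D_i\leq e^{2V}|T^iI|$. Thus
\begin{equation}\label{eq:D}
\sum_{i<m}D_i=O(1),\qquad \sum_{i<m}D_i^2=O(\Delta_n)=O(\eps).
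\end{equation}
By the chain rule,
\[ N_i:=D_i'/D_i=\sum_{j<i}\eta(y_j)D_j,\qquad F''/F'=N_m . \]
In particular $v'=-\frac12N_mv$ is $O(1)$.

Each $y_j$ ranges over an arc of length at most $\Delta_n$ with no break in its interior. So $\eta(y_j)=\eta_j+O(\eps)$ for a bounded constant $\eta_j$. By \eqref{eq:D},
\[ N_i=\sum_{j<i}\eta_jD_j+O(\eps)\qquad(0\leq i\leq m). \]
The function $w=\sum_{i<m}\eta_iD_i$ is bounded, equals $N_m+O(\eps)$, and almost solves a Riccati equation:
\[ w'=\sum_{i<m}\eta_iD_iN_i=\sum_{j<i<m}\eta_i\eta_jD_iD_j+O(\eps)=\tfrac12w^2+O(\eps). \]
The last equality uses the second half of \eqref{eq:D}. Consequently
\[ (wv)'=v\,\big(w'-\tfrac12wN_m\big)=O(\eps). \]
So $wv$ has oscillation $O(\eps)$, and so does $v'=-\frac12wv+O(\eps)$.
\end{proof}

\subsection{Convergence to $\E(\cc)$}

\begin{proposition}\label{prop:approx}
There is a constant $C$, depending only on $r$ and $T'$, such that $\dist(\R^nT,\E(\cc))\leq C\Delta_n^\alpha$ whenever $C\Delta_n^\alpha<1$.
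\end{proposition}

\noindent With Lemma \ref{lem:size}, this proves part (1) of the theorem, with $\lambda=(1+e^{-V})^{-\alpha}$.

\begin{proof}
We first assume that $T$ has no connection, so that $F\in\X_\sigma(\cc)$ for some $\sigma$.

\vspace{1mm}
\emph{Interpolation.} On each branch, let $\hat v$ be the affine function which agrees with $v$ at both endpoints. The conditions \eqref{eq:breaks} involve only endpoint values, so \eqref{eq:param} defines a map $P=P_{\hat v}\in\PP_\sigma(\cc)$ with the same singularities as $F$.

On each branch $\hat v'$ is a value of $v'$. Lemma \ref{lem:riccati} therefore gives $\hat v'-v'=O(\eps)$, and then $\hat v-v=O(\eps)$. Also $\hat v$ has the same upper and lower bounds as $v$. Since $\int_0^1v^{-2}=1$, we get $\int_0^1\hat v^{-2}=1+O(\eps)$. Hence $P'-F'$ and $P''-F''$ are $O(\eps)$. Integrating from $s$, where $P$ and $F$ have the same one-sided values, gives
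\[ \dist(F,P)=O(\eps). \]

\emph{Conjugation.} By Lemma \ref{lem:step}, $\beta(F)=|I|\,\beta(T)=O(\eps)$. The quantity $\beta$ is a fixed polynomial in the first derivatives, their inverses and the second derivatives at $0^+$, $s^\pm$ and $1^-$. These are all bounded, so
\[ \tau:=\beta(P)=\beta(F)+O(\eps)=O(\eps). \]
For small $\eps$ we have $|\tau|\leq1/2$. As $H_\tau$ fixes $0$ and sends $1/\tau$ to $\infty$, the map $M=H_\tau PH_\tau^{-1}$ belongs to $\E_\sigma(\cc)$.

Now $H_\tau$ is $O(\eps)$-close to the identity in $\mathcal{C}^2$. So the $2$-jet of $M$ at $H_\tau(x)$ is within $O(\eps)$ of that of $P$ at $x$. The point matched affinely with $x$ lies in the same branch of $M$ as $H_\tau(x)$, at distance $O(\eps)$ from it. Since $M'''=\frac32(M'')^2/M'$ is bounded, we conclude that $\dist(P,M)=O(\eps)$.

\vspace{1mm}
\emph{Connections.} For a general $T$, consider the maps $T_\omega=T+\omega$, which all have the same derivative. Their rotation number is continuous in $\omega$. It exceeds $\theta$ for small $\omega>0$, as one sees in the coordinate where $T$ is a rotation. So it is irrational for uncountably many $\omega$ in any neighbourhood of $0$. On the other hand, each equation $T_\omega^m(p_i)=p_j$ has countably many solutions, because the lift of $T_\omega^m(p_i)$ increases strictly with $\omega$. We can therefore let $\omega\to0$ through maps with irrational rotation number and no connection.

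Fix $n$. For small $\omega$, Euclid's algorithm makes the same choices as for $T$ up to level $n$. So the return times are those of $T$, and $I_n$ and $\Delta_n$ converge to those of $T$. Along a subsequence, $\R^nT_\omega$ has a fixed type, its singularities converge, and each branch visits a fixed sequence of arcs between breaks. Each branch then either shrinks to a point or converges in $\mathcal{C}^2$ to a piece of $\R^nT$. Thus $\dist(\R^nT,\R^nT_\omega)\to0$. The estimate holds for all these $T_\omega$ with the same $C$, so it holds for $T$.
\end{proof}

\section{Character varieties and symplectic structure}

Write $G=\PSL$ and $\Sigma=\Sigma_{1,d}$. Let $\Hom_\hh$ be the space of representations $\pi_1\Sigma\to G$ sending a positively oriented loop around the $i$-th hole into the conjugacy class $h_i$ of $x\mapsto c_ix$. The \emph{relative character variety} is the space of conjugacy classes
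\[ \chi=\chi(\Sigma,G,\hh)=\Hom_\hh/G . \]
Its Hausdorff version is treated in Section \ref{sec:hausdorff}.

\subsection{The holonomy representation}

Fix $\sigma$ and put $a=\gamma_0$, $b=\gamma_k$. The elements $a$, $b$ and $\delta_j$ $(j\neq k)$ form a free basis of $\Gamma$. Substituting $\gamma_{k-1}=a\delta_1\cdots\delta_{k-1}$ and $\gamma_d=b\delta_{k+1}\cdots\delta_d$ in the definition of $\delta_k$ gives
\[ (\delta_{k+1}\cdots\delta_d)\cdot a(\delta_1\cdots\delta_{k-1})a^{-1}\cdot(ab^{-1})\delta_k(ab^{-1})^{-1}=b^{-1}aba^{-1}. \]
This is the standard presentation of $\pi_1\Sigma$: a product of $d$ boundary loops equals a commutator. We may therefore fix an isomorphism $\iota_\sigma:\pi_1\Sigma\to\Gamma$ sending the positive loop around the hole $\sigma(j)$ to a conjugate of $\delta_j$, for every $j$.

For $M\in\E_\sigma(\cc)$, define $\rho_M:\Gamma\to G$ by $\rho_M(\gamma_j)=M_j$. Each $\rho_M(\delta_j)$ has a fixed point of multiplier $c_{\sigma(j)}$, so it lies in $h_{\sigma(j)}$. The \emph{holonomy} of $M$ is
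\[ \psi(M)=[\rho_M\circ\iota_\sigma]\in\chi . \]

\begin{proposition}\label{prop:ident}
The map $(g,M)\mapsto g\rho_Mg^{-1}$ is a diffeomorphism from $G\times\E_\sigma(\cc)$ onto an open subset $U_\sigma$ of $\Hom_\hh$. Hence $\psi$ identifies $\E_\sigma(\cc)$ with the open subset $U_\sigma/G$ of $\chi$.
\end{proposition}

\begin{proof}
We identify $\pi_1\Sigma$ with $\Gamma$ by $\iota_\sigma$ and construct the inverse. An element of $h_i$ has two fixed points in $\mathbb{RP}^1$, distinguished by their multipliers $c_i\neq c_i^{-1}$. To $\rho\in\Hom_\hh$ we attach the following points:
\begin{itemize}
\item for $1\leq j\leq d$, $j\neq k$, the fixed point $z_j$ of $\rho(\delta_j)$ with multiplier $c_{\sigma(j)}$;
\item the fixed points $z_0$ and $z_\infty$ of $\rho(\delta_k)$, with multipliers $c_1$ and $c_1^{-1}$;
\item $z_k=\rho(\gamma_k)^{-1}z_0$ and $z_{d+1}=\rho(\gamma_{k-1})z_k$.
\end{itemize}
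They are equivariant under conjugation, and extend to smooth functions of $\rho$ on a neighbourhood of $\Hom_\hh$ in $G^{d+1}$.

Let $U_\sigma$ be the set of $\rho$ such that $z_0,z_1,\dots,z_{d+1},z_\infty$ are distinct and in positive cyclic order, and $\rho(\gamma_j)^{-1}z_\infty\notin[z_j,z_{j+1}]$ for $0\leq j\leq d$. This set is open and invariant under conjugation. It contains every $\rho_M$, for which $z_j=u_j$ and $z_\infty=\infty$.

Conversely, let $\rho\in U_\sigma$. A unique $g\in G$ sends $(0,1,\infty)$ to $(z_0,z_{d+1},z_\infty)$. After replacing $\rho$ by $g^{-1}\rho g$, we have
\[ 0=z_0<z_1<\dots<z_{d+1}=1,\qquad z_\infty=\infty . \]
The restriction $M_j$ of $\rho(\gamma_j)$ to $[z_j,z_{j+1}]$ has no pole, so it is increasing. For $j\neq k$, the equation $\rho(\delta_j)z_j=z_j$ says that $M_{j-1}$ and $M_j$ agree at $z_j$. By definition $M_{k-1}(z_k)=1$ and $M_k(z_k)=0$. The equation $\rho(\delta_k)0=0$ then reads $M_0(0)=M_d(1)$.

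So the $M_j$ form homeomorphisms $[0,z_k]\to[t,1]$ and $[z_k,1]\to[0,t]$, with $t=M_0(0)$. The multipliers give \eqref{eq:breaks}, and $z_\infty=\infty$ gives $\beta=0$. Thus $M\in\E_\sigma(\cc)$ and $\rho=\rho_M$. The assignment $\rho\mapsto(g,M)$ is smooth and is the required inverse.
\end{proof}

\noindent This proves part (2) of the theorem.

\subsection{Renormalisation and the mapping class group}

We use the following form of the Dehn--Nielsen--Baer theorem.

\begin{theorem}[{\cite[Theorem 8.8]{FM}}]\label{thm:dnb}
An automorphism of $\pi_1\Sigma$ which preserves the conjugacy class of the positive loop around each hole is induced, up to an inner automorphism, by an orientation-preserving homeomorphism of $\Sigma$ fixing each hole.
\end{theorem}

Suppose that the elementary step is regular at $M\in\E_\sigma(\cc)$. By Lemma \ref{lem:step}(a), $\rho_{EM}$ is conjugate to $\rho_M\circ\phi$ by a homothety. Hence
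\[ \psi(EM)=\psi(M)\circ\Phi,\qquad\text{where }\Phi=\iota_\sigma^{-1}\circ\phi\circ\iota_{\sigma'} . \]
By Lemma \ref{lem:step}(b) and Theorem \ref{thm:dnb}, $\Phi$ is a mapping class, and it is locally constant in $M$. Near each point of its domain, $\R$ is a fixed finite composition of such steps. This proves part (3), and completes the proof of the theorem. \qed

\subsection{The symplectic form}

\begin{theorem}[\cite{GHJW}]\label{thm:ghjw}
Let $U\subset\Hom_\hh$ be an invariant open set on which $G$ acts freely and properly. The Killing form and the cup product in parabolic cohomology define a symplectic form on $U/G$. Its value at $[\rho]$ does not depend on $U$, and mapping classes fixing each hole preserve it.
\end{theorem}

\noindent By Proposition \ref{prop:ident}, this applies to each $U_\sigma$. By part (3), the pull-back of the form by $\psi$ is invariant under $\R$, which proves the corollary.

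\subsection{The Hausdorff quotient}\label{sec:hausdorff}

The formal definition in \cite{GK} uses the largest Hausdorff quotient of the space of representations. This quotient identifies two representations exactly when their semisimplifications are conjugate \cite{Par}. So the irreducible classes, meaning those with no fixed point in $\mathbb{RP}^1$, form the same open set in both versions of $\chi$.

If $\rho\in\Hom_\hh$ has a fixed point, the multiplier at that point is a character of $\Gamma$. The surface relation then forces $\prod c_i^{\pm1}=1$ for some choice of signs. When there is no such relation, the two versions coincide.

When there is one, we have $d\geq2$. The reducible representations then depend on $d+4$ parameters: one for the fixed point, two for the character and $d+1$ for the translation parts. Since $d+4<2d+3=\dim U_\sigma$, the maps with irreducible holonomy form a dense open subset of $\E(\cc)$. This subset is invariant under $\R$ by part (3), and by density it is at the same distance from $\R^nT$ as $\E(\cc)$. The theorem therefore holds for the Hausdorff quotient as well, with this subset in place of $\E(\cc)$.

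Some restriction of this kind is needed. If $\prod c_i=1$, the piecewise affine maps form a $(d+1)$-dimensional subfamily of $\E(\cc)$, whereas their semisimplifications depend on only two parameters.

\section{Comments}

\paragraph*{\bf A rate independent of the map}
The rate $\lambda$ found above depends on $T$ through $V$. An argument of Herman \cite[Chapter VII]{Herman} gives a rate depending only on $\cc$ and $r$. It uses the ergodicity of $T$ with respect to Lebesgue measure \cite[VII.1.4]{Herman}.

Suppose that $\xi\in L^\infty$ annihilates $(f\circ T-f)'$ for every absolutely continuous function $f$ on the circle. Then $\xi\circ T^{-1}-\xi$ is constant. The constant is zero because $\xi$ is bounded, so $\xi$ is constant by ergodicity. By the Hahn--Banach theorem, these derivatives are dense among integrable functions of mean zero. Since $\int\eta=-\sum\log c_i$, we can choose $f$ with
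\[ \mathrm{Var}(\log T'-f\circ T+f)\leq V_0:=1+2\sum|\log c_i| . \]
For all large closest return times $q$, Theorem \ref{thm:denjoy} now gives
\[ |\log(T^q)'|\leq V_0+\sup|f\circ T^q-f|\leq V_0+1 . \]
So $V$ can be replaced by $V_0+1$ in the last step of the proof of Lemma \ref{lem:size}, for all large $n$. Part (1) then holds with $\lambda=(1+e^{-V_0-1})^{-\alpha}$.

\end{document}
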